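\documentclass[12pt,a4paper]{amsart}

\usepackage{amssymb}
\usepackage[all]{xy}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\ddbar}{i\partial\bar{\partial}}

\begin{document}

\title[Jordan property via volumes of graphs]
{Jordan property in Fujiki's class $\mathcal{C}$ via volumes of graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

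\begin{abstract}
Meng, Perroni and Zhang proved that the automorphisms of a connected complex manifold which preserve a non-empty compact subspace in Fujiki's class $\mathcal{C}$ form a strongly Jordan group.
We give a simpler proof.
By Stokes' formula, the graphs of the cohomologically trivial automorphisms of a manifold in $\mathcal{C}$ have bounded volume, so the classical argument for K\"ahler manifolds applies directly.
The proof needs no non-K\"ahler loci, regularization of currents, Hodge theory or equivariant resolution.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

All varieties below are complex, and all complex spaces are Hausdorff.

In 1878, Jordan showed that each finite subgroup of $\GL_N(\C)$ contains an abelian subgroup whose index is bounded in terms of $N$.
Accordingly, a group is called {\it Jordan} if its finite subgroups have abelian subgroups of uniformly bounded index.
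It is {\it strongly Jordan} if, in addition, its finite abelian subgroups can be generated by a uniformly bounded number of elements.

Popov \cite{Pop11} raised the problem of deciding which varieties have Jordan automorphism groups.
Meng and Zhang \cite{MZ18} showed that all projective varieties do, and Kim \cite{Kim18} treated normal compact K\"ahler spaces.
A short route to the smooth cases goes through the Jordan property of connected Lie groups (cf.~\cite{BW65}, \cite{Pop18}).
Beyond the K\"ahler setting, Prokhorov and Shramov \cite{PS19} settled the case of Moishezon threefolds.

{\it Fujiki's class $\mathcal{C}$} consists of the reduced compact complex spaces which are meromorphic images of compact K\"ahler manifolds.
Our purpose is to give a simpler proof of the following theorem.
For smooth $X$ it is the main result of Meng, Perroni and Zhang \cite[Theorem 1.1]{MPZ22}.
We allow $X$ to be singular, since this costs little and gives the corollary without an equivariant resolution.

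\begin{theorem}\label{main-thm}
Let $X$ be a connected complex manifold or, more generally, an irreducible reduced complex space.
Let $Z\subseteq X$ be a non-empty compact complex subspace whose reduction is in $\mathcal{C}$.
Then the group $\Aut(X,Z)$ of biholomorphic maps $g\colon X\to X$ with $g(Z)=Z$ is strongly Jordan.
\end{theorem}

\begin{corollary}[{\cite[Corollary 1.2]{MPZ22}}]\label{main-cor}
Every reduced compact complex space in $\mathcal{C}$, and in particular every Moishezon space, has a strongly Jordan automorphism group.
\end{corollary}

\par \vskip 1pc \noindent
{\bf Comparison with the earlier proofs:}

We know of two earlier approaches, both surveyed in \cite[\S 6]{LMZ25}.
Each one constructs a K\"ahler manifold on which a suitable subgroup acts.
In \cite{MPZ22}, the subspace $Z$ is repeatedly replaced by the non-K\"ahler locus of a big class, and the group is changed along with it, until $Z$ becomes K\"ahler.
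Jia and Meng \cite{JM22} reprove Corollary \ref{main-cor} by building an equivariant K\"ahler model through equivariant principalization of an ideal sheaf.
Both arguments use Hodge theory in $\mathcal{C}$ and Boucksom's theorem on non-K\"ahler loci \cite[Theorem 3.17]{Bou04}, which depends on Demailly's regularization theorem \cite{Dem92}.
Both then appeal to the finiteness theorem of Fujiki \cite[Theorem 4.8]{Fuj78} and Lieberman \cite[Proposition 2.2]{Lie78} for K\"ahler manifolds.

We show that no such construction is needed.
Fujiki and Lieberman use the K\"ahler form only to bound the volumes of graphs.
For a manifold $M$ in $\mathcal{C}$, this bound can be read off from {\it any} K\"ahler modification $\pi\colon Y\to M$, even though the automorphisms of $M$ need not lift to $Y$.
The reason is the inequality $\pi^*\pi_*\omega\ge\omega$ for a K\"ahler form $\omega$ on $Y$.
It leads to the one-line estimate \eqref{eq-key}, which replaces the whole reduction to the K\"ahler case.
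The results we quote are classical, and all of them already underlie the earlier proofs.
We assume neither the K\"ahler case of Corollary \ref{main-cor} nor the Fujiki--Lieberman theorem.

Our contribution is this direct proof of the volume bound, Theorem \ref{thm-volume}.
Its mechanism is the familiar monotonicity of intersection numbers of nef classes.
For related ideas, see Boucksom \cite{Bou02} on masses of positive currents, and Dinh, Hu and Zhang \cite[Theorem 2.1]{DHZ15} on stabilizers of big classes on K\"ahler manifolds.
The other steps are borrowed.
Lemma \ref{lem-components} is the argument of Fujiki and Lieberman, and maximal compact subgroups are used as in \cite{Pop18}.
The passage from $(X,Z)$ to a projective bundle over an invariant submanifold is adapted from \cite{MPZ22}, where it is inspired by Mundet i Riera \cite{Mun19}.
The finiteness statement in Theorem \ref{thm-compact} was a question in \cite{MPZ22} and was first proved in \cite[Corollary 1.3]{JM22}.

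\vskip 2mm
As far as we know, the following question from \cite[\S 4]{Pop18} is still open.

\begin{question}
Is $\Aut(M)$ Jordan also for compact complex manifolds $M$ outside $\mathcal{C}$?
\end{question}

\section{Preliminaries}

\begin{notation}
Let $M$ be a connected compact complex manifold.
\begin{enumerate}
\item $\Aut(M)$ carries the compact-open topology, in which it is a Lie group \cite{BM47}. Its identity component is $\Aut_0(M)$.
\item $\Aut_\tau(M)$ is the kernel of the action of $\Aut(M)$ on $H^2(M,\Q)$. It contains $\Aut_0(M)$.
\item $\Gamma_g\subseteq M\times M$ is the graph of $g\in\Aut(M)$.
\item A {\it Hermitian form} is a smooth positive definite $(1,1)$-form, not necessarily closed.
\item A {\it K\"ahler model} of $M$ is a bimeromorphic holomorphic map $Y\to M$ from a compact K\"ahler manifold.
\end{enumerate}
\end{notation}

We use two basic facts on $\mathcal{C}$ (cf.~\cite[Lemma 1.1]{Fuj78}, \cite[Chapter IV, Theorem 5]{Var89}).
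Reduced closed subspaces of spaces in $\mathcal{C}$ are in $\mathcal{C}$, and a connected compact complex manifold is in $\mathcal{C}$ if and only if it has a K\"ahler model.
We also use Hironaka's resolution of singularities, with no group action involved.

The next theorem collects the foundational properties of Barlet's cycle space; see \cite{Bar75} and \cite[Chapter 4]{BM19}.
Part (3) is a form of Bishop's compactness theorem; see \cite[Theorem 1.1]{Lie78}.

\begin{theorem}[Barlet, Bishop]\label{thm-cycles}
Let $V$ be any compact complex manifold, with a Hermitian form $\eta$.
The effective $n$-dimensional analytic cycles $s$ on $V$ are the points of a reduced complex space $\mathcal{B}_n(V)$ with the following properties.
\begin{enumerate}
\item The set $\{(s,v)\,|\,v\in |s|\}$ is closed and analytic in $\mathcal{B}_n(V)\times V$, where $|s|$ is the support of $s$.
\item The homology class of $s$ is locally constant on $\mathcal{B}_n(V)$.
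\item For each $c>0$, the set $\{s\,|\,\int_s\eta^n\le c\}$ is relatively compact.
\end{enumerate}
\end{theorem}

\begin{lemma}[{cf.~\cite[\S 2]{Lie78}, \cite{Fuj78}}]\label{lem-components}
Let $M$ be a connected compact complex manifold of dimension $n$ with a Hermitian form $h$, and let $c>0$.
Then the automorphisms $g$ with $\int_M(h+g^*h)^n\le c$ lie in finitely many connected components of $\Aut(M)$.
\end{lemma}

\begin{proof}
The integral equals $\int_{\Gamma_g}(\pr_1^*h+\pr_2^*h)^n$.
By Theorem \ref{thm-cycles}(3), these graphs lie in finitely many irreducible components of $\mathcal{B}_n(M\times M)$.
Let $S$ be an irreducible component containing such a graph, and let $S^\circ\subseteq S$ be the set of all graphs of automorphisms in $S$.
It suffices to show that $S^\circ$ is connected and that the map $S^\circ\to\Aut(M)$, $\Gamma_g\mapsto g$, is continuous.
Let $I\subseteq S\times M\times M$ be the closed analytic set given by Theorem \ref{thm-cycles}(1).

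By Theorem \ref{thm-cycles}(2), every $s\in S$ has degree one over each factor $M$.
Suppose that both projections $|s|\to M$ have finite fibres.
Then every component of $s$ has positive degree, so $s$ is reduced and irreducible.
The two projections are then finite and bimeromorphic, hence biholomorphic since $M$ is normal, and so $s\in S^\circ$.
Thus $S\setminus S^\circ$ is the image of the set of points of $I$ at which one of the two projections $I\to S\times M$ has positive fibre dimension.
This image is analytic, by the semicontinuity of fibre dimension and the proper mapping theorem.
Hence $S^\circ$ is Zariski open in the irreducible space $S$, and so it is connected.

The map $S^\circ\times M\to M$, $(\Gamma_g,x)\mapsto g(x)$, has compact target and closed graph $I\cap(S^\circ\times M\times M)$.
So it is continuous, and therefore so is $S^\circ\to\Aut(M)$.
\end{proof}

From group theory we quote the following; see \cite{Ser07} for (2) and \cite[Chapter XV, Theorem 3.1]{Hoc65} for (3).

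\begin{theorem}\label{thm-groups}
\leavevmode
\begin{enumerate}
\item \textup{(Jordan)} $\GL_N(\C)$ is Jordan.
\item \textup{(Minkowski)} The orders of the finite subgroups of $\GL_N(\Q)$ are bounded in terms of $N$.
\item \textup{(Cartan--Iwasawa--Malcev)} A connected Lie group has a compact subgroup which contains a conjugate of every compact subgroup.
\item \textup{(Peter--Weyl)} A compact Lie group embeds in some $\GL_N(\C)$.
\end{enumerate}
\end{theorem}

A finite abelian subgroup of $\GL_N(\C)$ is diagonalizable, hence generated by $N$ elements.
So $\GL_N(\C)$ is even strongly Jordan.

\begin{remark}\label{rem-index}
Directly from the definition, a finite product of strongly Jordan groups is strongly Jordan.
So is any group whose finite subgroups have subgroups of uniformly bounded index that embed in one fixed strongly Jordan group.
\end{remark}

The last lemma goes back to H.~Cartan.

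\begin{lemma}\label{lem-cartan}
Let $X$ be an irreducible reduced complex space, and let $g$ be an automorphism of finite order.
If $g$ fixes a point $x$ and acts trivially on the Zariski tangent space $T_xX$, then $g=\id$.
\end{lemma}

\begin{proof}
Let $\mathfrak{m}\subseteq\mathcal{O}_{X,x}$ be the maximal ideal.
Since $g$ acts trivially on $\mathfrak{m}/\mathfrak{m}^2$, its action on each $\mathcal{O}_{X,x}/\mathfrak{m}^k$ is unipotent.
Having finite order, this action is trivial.
As $\bigcap_k\mathfrak{m}^k=0$, we get $g=\id$ near $x$, and then on all of $X$ by irreducibility.
\end{proof}

\section{The volume bound, and proof of Theorem \ref{main-thm}}

The following estimate is the main step.

\begin{theorem}\label{thm-volume}
Let $M$ be a connected compact complex manifold of dimension $n$ in $\mathcal{C}$.
Then $M$ has a Hermitian form $h$ such that
$$\sup_{g\in\Aut_\tau(M)}\int_M(h+g^*h)^n<\infty.$$
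\end{theorem}

\begin{proof}
Take a K\"ahler model $\pi\colon Y\to M$ and a K\"ahler form $\omega$ on $Y$.
Let $U\subseteq M$ be a dense Zariski open set over which $\pi$ is an isomorphism.
Then $T:=\pi_*\omega$ is a closed positive $(1,1)$-current, smooth on $U$.
Locally $T=\ddbar u_j$ with $u_j$ plurisubharmonic, and the differences $u_j-u_k$ are smooth.
Gluing the $u_j$ into a function $\varphi$ by a partition of unity, we write
$$T=\theta+\ddbar\varphi$$
with $\theta$ a smooth closed real $(1,1)$-form.
Since $Y$ is compact, there are a constant $C>0$ and a Hermitian form $h$ on $M$ such that
$$\pi^*\theta\le C\omega\qquad\text{and}\qquad\pi^*h\le\omega.$$

Now let $g\in\Aut_\tau(M)$.
Resolving the graph of the bimeromorphic map $\pi^{-1}\circ g\circ\pi$, we get a compact complex manifold $W$ and a commutative diagram of bimeromorphic holomorphic maps
\[
\xymatrix{
Y\ar[d]_{\pi} & W\ar[l]_{p}\ar[r]^{q} & Y\ar[d]^{\pi}\\
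M\ar[rr]^{g} && M.
}
\]
Put $f:=\pi\circ q=g\circ\pi\circ p$.
The forms $a:=p^*\omega$ and $b:=q^*\omega$ are smooth, closed and semipositive.
The current $f^*T:=f^*\theta+\ddbar(\varphi\circ f)$ is well defined and positive, because its local potentials $u_j\circ f$ are plurisubharmonic and are finite on the dense set $f^{-1}(U)$.
On $f^{-1}(U)$ it coincides with $b$.

Let $1\le k\le n$ and $\Omega:=a^{n-k}\wedge b^{k-1}$. Then
\begin{equation}\label{eq-key}
\int_W b\wedge\Omega\ \le\ \int_W f^*T\wedge\Omega\ =\ \int_W p^*\pi^*\theta\wedge\Omega\ \le\ C\int_W a\wedge\Omega.
\end{equation}
The first inequality holds because $f^*T\wedge\Omega$ is a positive measure which agrees with the smooth form $b\wedge\Omega$ on $f^{-1}(U)$, an open set of full Lebesgue measure.
The equality is Stokes' formula.
Indeed, $\Omega$ is closed, and
$$f^*T-p^*\pi^*\theta=p^*\pi^*(g^*\theta-\theta)+\ddbar(\varphi\circ f)$$
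is $d$-exact since $g$ acts trivially on $H^2(M,\R)$.
The last inequality is the choice of $C$.

By \eqref{eq-key} and induction on $k$, we have $\int_W a^{n-k}\wedge b^k\le C^k\int_W a^n=C^k\int_Y\omega^n$.
Pulling back by the bimeromorphic map $\pi\circ p$, we conclude that
$$\int_M(h+g^*h)^n=\int_W(p^*\pi^*h+q^*\pi^*h)^n\le\int_W(a+b)^n\le(1+C)^n\int_Y\omega^n.$$
The right-hand side does not depend on $g$.
\end{proof}

\begin{theorem}\label{thm-compact}
Let $M$ be a connected compact complex manifold in $\mathcal{C}$.
Then $\Aut_\tau(M)/\Aut_0(M)$ is finite, and $\Aut(M)$ is strongly Jordan.
\end{theorem}

\begin{proof}
The first assertion follows from Theorem \ref{thm-volume} and Lemma \ref{lem-components}.
Let $G\le\Aut(M)$ be finite.
By Theorem \ref{thm-groups}(2), the index of $G\cap\Aut_\tau(M)$ in $G$ is bounded in terms of $M$.
Hence so is the index of $G\cap\Aut_0(M)$.
By Theorem \ref{thm-groups}(3) and (4), this last group embeds in $\GL_N(\C)$ with $N$ depending only on $M$.
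Now apply Remark \ref{rem-index}.
\end{proof}

It remains to move the finite subgroups of $\Aut(X,Z)$ to a compact manifold in $\mathcal{C}$.

\begin{proof}[Proof of Theorem \ref{main-thm}]
Since $Z$ is compact, its closed analytic subsets satisfy the descending chain condition.
Choose a minimal non-empty $\Aut(X,Z)$-invariant one, say $Z'$, with the reduced structure.
Its singular locus is a proper invariant closed analytic subset, so $Z'$ is smooth.
Let $B$ be a connected component of $Z'$.
Then $B$ is a compact manifold in $\mathcal{C}$, and its stabilizer $H$ has finite index in $\Aut(X,Z)$.

The tangent spaces $T_xX$, for $x\in B$, form a holomorphic vector bundle $\mathcal{E}$ on $B$.
This is clear when $X$ is smooth.
In general, the locus where $\dim T_xX$ attains its maximum on $Z'$ is closed, analytic and invariant, so it equals $Z'$.
Thus the coherent sheaf $\Omega^1_X\otimes\mathcal{O}_B$ has constant fibre dimension, hence is locally free, and $\mathcal{E}$ is its dual.

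Let $M:=\PP(\mathcal{E}\oplus\mathcal{O}_B)$ be the bundle of lines in $\mathcal{E}\oplus\mathcal{O}_B$.
If $Y\to B$ is a K\"ahler model, then $M\times_BY$ is the projectivization of a vector bundle on $Y$, so it is K\"ahler (cf.~\cite[Proposition 3.18]{Voi07}).
It is therefore a K\"ahler model of $M$.
By Theorem \ref{thm-compact}, $\Aut(M)$ is strongly Jordan.

The group $H$ acts on $\mathcal{E}$ by differentials.
Hence it acts on $M$, which contains $\mathcal{E}$ as an invariant open subset via $v\mapsto[v:1]$.
An element acting trivially on $M$ fixes each $x\in B$ and acts trivially on $T_xX$.
So every finite subgroup of $H$ embeds in $\Aut(M)$, by Lemma \ref{lem-cartan}.
By Remark \ref{rem-index}, $\Aut(X,Z)$ is strongly Jordan.
\end{proof}

\begin{proof}[Proof of Corollary \ref{main-cor}]
Let $X_1,\dots,X_r$ be the irreducible components of a reduced compact space $X$ in $\mathcal{C}$.
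Each $\Aut(X_i)=\Aut(X_i,X_i)$ is strongly Jordan by Theorem \ref{main-thm}.
The subgroup of $\Aut(X)$ preserving every $X_i$ has index at most $r!$ and embeds in $\prod_i\Aut(X_i)$.
We conclude by Remark \ref{rem-index}.
\end{proof}

\end{document}
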